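# The Kuniba–Okado–Yamada theorem for quantum supergroups and all Nichols algebras of diagonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kuniba–Okado–Yamada theorem identifies intertwiners of Soibelman modules with transition matrices of PBW bases. We extend it, together with the irreducibility of the modules, to the Drinfeld double of every Nichols algebra of diagonal type, over every field and for every convex order, finite or infinite. In particular we obtain the super analogue asked for by Yoneyama. The modules are defined over coordinate rings attached to a pair of chambers. In the classical case these rings are isomorphic to the usual quantized coordinate ring.

## 1. Introduction

### Known results

Let $\mathfrak g$ be a semisimple Lie algebra. For a reduced word $\mathbf i$ of a Weyl group element $w$, Soibelman [So] proved that the tensor product $\mathcal F_{\mathbf i}$ of rank-one Fock modules is a simple module over the quantized coordinate ring $A_q(\mathfrak g)$, depending only on $w$. Kuniba, Okado and Yamada [KOY] proved that for $w=w_0$ the intertwiner $\mathcal F_{\mathbf i}\to\mathcal F_{\mathbf j}$ is the transition matrix of the corresponding PBW bases. Saito [Sa] gave a uniform proof; see also [Oy].

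The strongest version I know is Tanisaki's [Ta]. It treats every $w$ and every symmetrizable Kac–Moody algebra, with $q$ generic. In infinite type it concerns only the proper subalgebras $U_q^+[w]$ of $U_q^+$.

For superalgebras, Sergeev [Se] found fermionic oscillator solutions of the tetrahedron equation, and Yoneyama [Yo] computed PBW transition matrices of types A and B in ranks two and three. Yoneyama raised the question of a super version of the theorem. He noted that even an analogue of Soibelman's theory was missing.

### What is new

* **Theorem A** proves irreducibility and the identity "intertwiner = PBW transition matrix" for an arbitrary braiding matrix, field and convex order. No Weyl group or groupoid is needed. It covers quantum supergroups with any Borel subalgebra, small quantum groups, multiparameter quantum groups, and the whole of $U_q^+$ in Kac–Moody type, imaginary roots included. The hypothesis for irreducibility is sharp.
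* **Theorem B** gives the rank-one Fock modules explicitly, including fermionic and truncated ones.
* **Theorem C** expresses the super case by RTT relations. For $\mathfrak{osp}(m|2n)$ it gives the theorem over the ordinary Faddeev–Reshetikhin–Takhtajan (FRT) algebra.

Section 6 recovers the theorems of [KOY, Sa, Ta] with their normalization. Section 7 shows that two chambers are necessary already for $\mathfrak{gl}(1|1)$. I do not classify all simple modules over these rings.

### Sources of the method

Twists by partial products of the $R$-matrix appear in Khoroshkin–Tolstoy [KT] for superalgebras of finite growth. Coideal subalgebras and $R$-matrix factorizations for Weyl groupoids are in [HS, AY]. Factorization by slopes is used in [KS], and slope subalgebras with their coproducts in [Ne]. The two-sided rings follow the formalism of cogroupoids [Bi]. Comparing Fock modules with PBW bases through the Drinfeld pairing is an idea of [Sa, Ta]. The general factorization and twist statements that we need are proved below.

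## 2. Definitions and the main theorem

### 2.1. The double

Let $\Bbbk$ be a field and $I$ a finite set. Put $Q=\bigoplus_{i\in I}\mathbb Z\alpha_i$, $Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$ and $\Omega=Q_+\setminus\{0\}$. Write $\operatorname{ht}$ for the height. Let $\chi:Q\times Q\to\Bbbk^\times$ be any bicharacter.

Choose an abelian group $\Gamma$, elements $K_i,L_i\in\Gamma$, and characters $\gamma_j$ of $\Gamma$ with $\gamma_j(K_i)=\chi(\alpha_i,\alpha_j)$ and $\gamma_j(L_i)=\chi(\alpha_j,\alpha_i)^{-1}$. For example, $\Gamma$ may be free abelian on the $K_i,L_i$. Define $K_\beta,L_\beta$ multiplicatively in $\beta\in Q$.

The Hopf algebra $U$ is generated by $\Gamma$ and elements $E_i,F_i$, subject to

$$gE_jg^{-1}=\gamma_j(g)E_j,\qquad gF_jg^{-1}=\gamma_j(g)^{-1}F_j,\qquad [E_i,F_j]=\delta_{ij}(K_i-L_i)\tag{1}$$

and to the Nichols relations, that is, the radicals of the pairing $\eta$ below. Elements of $\Gamma$ are group-like, and

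$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=1\otimes F_i+F_i\otimes L_i .$$

We use the following standard facts about this construction (see [He]). There is a triangular decomposition $U=U^-\otimes\Bbbk\Gamma\otimes U^+$ and a $Q$-grading with $\deg E_i=\alpha_i=-\deg F_i$. For $x\in U^+_\beta$ and $y\in U^-_{-\beta}$ put $|x|=|y|=\beta$. Define $r(x)=\sum x'\otimes x''\in U^+\otimes U^+$ and $r(y)=\sum y'\otimes y''\in U^-\otimes U^-$ by

$$\Delta x=\sum x'K_{|x''|}\otimes x'',\qquad \Delta y=\sum y'\otimes y''L_{|y'|}.$$

Both maps $r$ are coassociative, and

$$r(x_1x_2)=\sum\chi(|x_1''|,|x_2'|)\,x_1'x_2'\otimes x_1''x_2'',\qquad r(y_1y_2)=\sum\chi(|y_2''|,|y_1'|)\,y_1'y_2'\otimes y_1''y_2''.$$

There is a nondegenerate pairing $\eta:U^+\times U^-\to\Bbbk$ with $\eta(x,y)=0$ for $|x|\ne|y|$, $\eta(1,1)=1$, $\eta(E_i,F_j)=-\delta_{ij}$, and

$$\eta(x,y_1y_2)=\sum\eta(x',y_1)\eta(x'',y_2),\qquad \eta(x_1x_2,y)=\sum\eta(x_1,y'')\eta(x_2,y').\tag{2}$$

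Let $\Theta\in\prod_\beta U^-_{-\beta}\otimes U^+_\beta$ be its canonical element.

We give $U$ the topology defined by the left ideals $I_d=U\cdot U^+_{\operatorname{ht}\ge d}$, and compute in $\varprojlim_d(U/I_d)^{\otimes n}$. This is an algebra because $I_dF_i\subset I_{d-1}$. The maps $\Delta$ and $\varepsilon$ are continuous.

### 2.2. Cuts and convex orders

A **cut** is a subset $P\subset\Omega$ such that $P$ and $P^c=\Omega\setminus P$ are both closed under addition. Cuts play the role of Weyl chambers. Write $P^\circ=P\cup\{0\}$.

In any complete $Q_+$-graded algebra, a series $Z$ with constant term $1$ factors uniquely as $Z=Z_PZ^P$, where the two factors have constant term $1$ and are supported in $P^\circ$ and $(P^c)^\circ$ respectively. This follows by induction on height. Grading $U^-_{-\beta}\otimes U^+_\beta$ by $\beta$, we obtain

$$\Theta=J_PJ^P .$$

Define four graded subalgebras by imposing a condition on every nonzero homogeneous component of $r$:

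$$N_P=\{x\in U^+:|x''|\in P^\circ\},\qquad N^P=\{x\in U^+:|x'|\in (P^c)^\circ\},$$

$$M_P=\{y\in U^-:|y'|\in P^\circ\},\qquad M^P=\{y\in U^-:|y''|\in (P^c)^\circ\}.$$

Write the Hilbert series of $U^\pm$ as $\prod_{\beta\in\Omega}(1-t^\beta)^{-m_\beta}$ with $m_\beta\in\mathbb Z$, and put $R=\{\beta:m_\beta\neq0\}$. For a Kac–Moody algebra at generic $q$, this is the set of positive roots. Write $P\preceq P'$ if $R\cap P\subset P'$. In that case put

$$M(P,P')=M^P\cap M_{P'},\qquad N(P,P')=N^P\cap N_{P'},\qquad J_{PP'}=J_P^{-1}J_{P'}.$$

Thus $M(\emptyset,\Omega)=U^-$. Proposition 3 will show that $\eta$ pairs $N(P,P')$ perfectly with $M(P,P')$, and that these objects depend only on $R\cap P$ and $R\cap P'$.

A **convex order** for $(P,P')$ is a total order on the rays through elements of $R\cap(P'\setminus P)$ with the following property. For each initial segment $\Sigma$, there is a cut $P_\Sigma$ whose intersection with $R$ consists of $R\cap P$ and the elements of $R$ on rays of $\Sigma$. For a ray $\rho$, put $M_\rho=M(P_{<\rho},P_{\le\rho})$, and define $N_\rho$ likewise.

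Convex orders for $(\emptyset,\Omega)$ always exist: order the rays by $\vartheta(\beta)/\operatorname{ht}\beta$ for an injective homomorphism $\vartheta:Q\to\mathbb R$. Reduced words also give convex orders (Section 5).

### 2.3. Coordinate rings

Let $\mathcal C$ be a class of $Q$-graded $U$-modules which contains the trivial module and is closed under tensor products. Assume that $\bigoplus_{\operatorname{ht}\mu\ge n}V_\mu$ is finite-dimensional for all $V\in\mathcal C$ and $n\in\mathbb Z$. For irreducibility we need the condition

$$\text{each }E_i\text{ and each }F_i\text{ acts nontrivially on some member of }\mathcal C.\tag{$*$}$$

The tensor powers of a vector representation are a typical example. Some class satisfying $(*)$ exists for every $\chi$: take the tensor powers of the module induced from the $\Bbbk\Gamma\,U^+$-module $U^+/U^+_{\operatorname{ht}\ge2}$.

Let $A\subset U^*$ be the span of the matrix coefficients $c_{\xi,v}(u)=\xi(uv)$, where $v\in V\in\mathcal C$ and $\xi$ lies in the graded dual of $V$. Then $A=\bigoplus_\nu A_\nu$, where $A_\nu$ is supported on $U_\nu$. For two cuts put

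$$\delta_{PP'}(u)=J_P^{-1}\Delta(u)J_{P'}.$$

Let $A(P,P')$ be the space $A$ with the product $(ab)(u)=(a\otimes b)(\delta_{PP'}(u))$. Thus $A(\emptyset,\emptyset)$ is the usual quantized coordinate ring of $\mathcal C$.

For $P\preceq P'$, $x\in N(P,P')$ and $y\in M(P,P')$, put

$$\Lambda(x,y)=\Lambda_{PP'}(x,y)=(\mathrm{id}\otimes\eta(\cdot,y))\,\delta_{PP'}(x).$$

This is a finite sum. For homogeneous $x,y$ it lies in $U_{|x|-|y|}$. For $a\in A$, define $a\cdot y\in M(P,P')$ by

$$\eta(x,a\cdot y)=a(\Lambda(x,y))\qquad(x\in N(P,P')).\tag{3}$$

For a convex order, let $\bigotimes_\rho M_\rho$ be the span of the pure tensors with almost all factors equal to $1$. It is the graded dual of $\bigotimes_\rho N_\rho$. We let $A$ act on it through the matrix coproduct:

$$\Big\langle\bigotimes x_\rho,\ a\cdot\bigotimes y_\rho\Big\rangle=a\Big(\prod_\rho\Lambda(x_\rho,y_\rho)\Big).\tag{4}$$

The product is taken in increasing order, and almost all its factors are $\Lambda(1,1)=1$. For two factors, (4) is the usual rule that $c_{\xi,v}$ acts as $\sum_jc_{\xi,v_j}\otimes c_{\xi_j,v}$, where $v_j,\xi_j$ are dual homogeneous bases.

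**Theorem A.** *Let $\Bbbk$ and $\chi$ be arbitrary, and let $P\preceq P'$.*

1. *$A(P,P')$ is an associative unital algebra, and (3) makes $M(P,P')$ a module over it.*
2. *For every convex order, ordered multiplication $\bigotimes_\rho M_\rho\to M(P,P')$ is an isomorphism of $A(P,P')$-modules.*
3. *Under $(*)$, the module $M(P,P')$ is simple and its endomorphisms are scalars. Conversely, $(*)$ is necessary for $M(\emptyset,\Omega)=U^-$ to be simple.*
4. *Assume $(*)$. Take two convex orders and choose bases of all their factors $M_\rho$. The ordered products of basis vectors form two PBW bases of $M(P,P')$. There is a unique intertwiner between the two tensor product modules which preserves the vacuum $\bigotimes1$. Its matrix is the transition matrix of these PBW bases.*

## 3. Factorizing the canonical element

Let $\bar\Delta$ be the algebra map with

$$\bar\Delta g=g\otimes g,\qquad \bar\Delta E_i=E_i\otimes1+L_i\otimes E_i,\qquad\bar\Delta F_i=1\otimes F_i+F_i\otimes K_i.$$

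The standard quasi-$R$-matrix identity reads

$$\Delta(u)\Theta=\Theta\bar\Delta(u).\tag{5}$$

To check it in our conventions, combine (2) with the following consequences of (1):

$$[x,F_i]=\sum\big(\eta(x',F_i)L_ix''-\eta(x'',F_i)x'K_i\big),$$

$$[E_i,y]=\sum\big(\eta(E_i,y')y''L_i-\eta(E_i,y'')K_iy'\big).$$

By multiplicativity,

$$\bar\Delta x=\sum L_{|x'|}x''\otimes x',\qquad\bar\Delta y=\sum y''\otimes K_{|y''|}y'.\tag{6}$$

For a series $Z=\sum Z_\beta$, put $Z^K_{13}=\sum(Z_\beta)_{13}(1\otimes K_\beta\otimes1)$, and define $Z_{13}^L$ likewise. Formulas (2) and (6) give

$$(1\otimes\Delta)\Theta=\Theta_{12}\Theta^K_{13},\qquad(\Delta\otimes1)\Theta=\Theta_{23}\Theta^L_{13},\qquad(\bar\Delta\otimes1)\Theta=\Theta^K_{13}\Theta_{23}.\tag{7}$$

Call $Z$ a **twist** if $(\Delta\otimes1)(Z)Z_{12}=(1\otimes\Delta)(Z)Z_{23}$. Then $\Theta$ is a twist, since by (5) and (7) both sides equal $\Theta_{12}\Theta^K_{13}\Theta_{23}$.

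Coassociativity of $r$ and (6) also give

$$\Delta N_P\subset U\otimes N_P,\quad\Delta M_P\subset M_P\otimes U,\quad\bar\Delta N^P\subset U\otimes N^P,\quad\bar\Delta M^P\subset M^P\otimes U.\tag{8}$$

**Lemma 1.** *The components of $J_P^{\pm1}$ lie in $M_P\otimes N_P$. Those of $(J^P)^{\pm1}$ lie in $M^P\otimes N^P$.*

*Proof.* Write $J=J_P$ and $H=J^P$. Work in the algebra

$$\prod_{\gamma,\gamma'\in Q_+}U^-_{-\gamma-\gamma'}\otimes U^+_\gamma K_{\gamma'}\otimes U^+_{\gamma'},$$

graded by $\gamma+\gamma'$. By (7),

$$(1\otimes\Delta)J\cdot(1\otimes\Delta)H=J_{12}\,Z\,H^K_{13},\qquad Z=H_{12}J^K_{13}.$$

The element $Z$ lies in the closed subalgebra defined by $\gamma\in(P^c)^\circ$ and $\gamma'\in P^\circ$. Factor it there as $Z_PZ^P$. Uniqueness of factorization gives

$$(1\otimes\Delta)J=J_{12}Z_P,\qquad(1\otimes\Delta)H=Z^PH^K_{13}.$$

In the first expression all terms have $\gamma'\in P^\circ$. In the second all terms have $\gamma\in(P^c)^\circ$. So the second legs of $J$ lie in $N_P$, and those of $H$ lie in $N^P$.

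For the first legs, use $\prod U^-_{-\gamma'}\otimes U^-_{-\gamma}L_{\gamma'}\otimes U^+_{\gamma+\gamma'}$ and $Z=H_{23}J^L_{13}$. The same argument gives $(\Delta\otimes1)J=J_{23}Z_P$ and $(\Delta\otimes1)H=Z^PH^L_{13}$. So the first legs lie in $M_P$ and $M^P$ respectively. The statements for the inverses follow from the geometric series. ∎

**Lemma 2.** *$J_P$ is a twist.*

*Proof.* Write $J=J_P=\Theta G$ with $G=(J^P)^{-1}$. By (5) and the twist identity for $\Theta$,

$$\Phi:=\big((\Delta\otimes1)(J)J_{12}\big)^{-1}(1\otimes\Delta)(J)J_{23}=\big((\bar\Delta\otimes1)(G)G_{12}\big)^{-1}(1\otimes\bar\Delta)(G)G_{23}.$$

By Lemma 1 and (8), the first expression lies in the closure of $M_P\otimes U\otimes N_P$, and the second lies in the closure of $M^P\otimes U\otimes N^P$. Comparing degrees gives $M_P\cap M^P=N_P\cap N^P=\Bbbk$. Hence $\Phi=1\otimes\phi\otimes1$ for some $\phi$. Apply $\varepsilon\otimes1\otimes1$ and use $(\varepsilon\otimes1)J=1$. This gives $\phi\otimes1=J^{-1}J=1$. ∎

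**Proposition 3.** *Let $P\preceq P'\preceq P''$.*

1. *We have $N_P\subset N_{P'}$, $M_P\subset M_{P'}$, $N^{P'}\subset N^P$ and $M^{P'}\subset M^P$.*
2. *The pairing $\eta$ is perfect on $N(P,P')\times M(P,P')$ in each degree, with canonical element $J_{PP'}$.*
3. *Multiplication $M(P,P')\otimes M(P',P'')\to M(P,P'')$ is bijective, and likewise for $N$. For elements of these factors,*
$$\eta(x_1x_2,y_1y_2)=\eta(x_1,y_1)\eta(x_2,y_2).\tag{9}$$
4. *The Hilbert series of $M(P,P')$ is $\prod_{\beta\in P'\setminus P}(1-t^\beta)^{-m_\beta}$.*

*Proof.* We first prove (2) and (3) for cuts satisfying the inclusions in (1).

Since $J_{PP'}=J_P^{-1}J_{P'}=J^P(J^{P'})^{-1}$, Lemma 1 places its components in $M(P,P')\otimes N(P,P')$. Let $x\in N(P,P')$. In the twice iterated coproduct $r$ of $x$, the first leg has degree in $(P^c)^\circ$ and the third has degree in $P'^\circ$. Now pair $x$ with the first leg of $\Theta=J_PJ_{PP'}J^{P'}$. Only the constant terms of the two outer factors contribute, so

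$$(\eta(x,\cdot)\otimes1)J_{PP'}=(\eta(x,\cdot)\otimes1)\Theta=x.$$

In the same way $(1\otimes\eta(\cdot,y))J_{PP'}=y$ for $y\in M(P,P')$. This proves assertion (2).

Next,

$$\eta(x_1x_2,y_1y_2)=\sum\chi(|x_1''|,|x_2'|)\,\eta(x_1',y_1'')\,\eta(x_2',y_1')\,\eta(x_1'',y_2'')\,\eta(x_2'',y_2').$$

Here $|x_1''|,|y_1'|\in P'^\circ$, while $|x_2'|,|y_2''|\in(P'^c)^\circ$. So these four degrees vanish in every nonzero term, which proves (9). By (9) and perfectness, both multiplication maps are injective. They are surjective because the legs of $J_{PP''}=J_{PP'}J_{P'P''}$ span $M(P,P'')$ and $N(P,P'')$. This proves assertion (3).

The inclusions are trivial for the chain $\emptyset,P,\Omega$. Hence $U^+\cong N_P\otimes N^P$ and $U^-\cong M_P\otimes M^P$. By uniqueness of factorization of power series, $N_P$ and $M_P$ have Hilbert series $\prod_{\beta\in P}(1-t^\beta)^{-m_\beta}$. The algebras $N^P$ and $M^P$ have the corresponding product over $P^c$.

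In particular, the degrees of $N_P$ are sums of elements of $R\cap P$. If $P\preceq P'$, these lie in $P'^\circ$, and (8) gives $N_P\subset N_{P'}$. The other three inclusions follow in the same way. So assertions (1)–(3) hold in general. Assertion (4) follows from $M_{P'}\cong M_P\otimes M(P,P')$. ∎

## 4. Proof of Theorem A

**Part 1.** By Lemma 2, $\delta=\delta_{PP'}$ is coassociative, with counit $\varepsilon$. So the continuous functionals on $U$ form an associative unital algebra $\widehat A$ under $ab=(a\otimes b)\delta$. It contains $A(P,P')$ as a subalgebra, because

$$c_{\xi,v}\,c_{\xi',v'}=c_{(\xi\otimes\xi')J_P^{-1},\ J_{P'}(v\otimes v')}.\tag{10}$$

Let $x\in N=N(P,P')$. By (5),

$$\delta(x)=J_P^{-1}\Delta(x)J_{P'}=J^P\,\bar\Delta(x)\,(J^{P'})^{-1}.$$

Use Lemma 1, (8) and Proposition 3(1). The second legs of the first expression lie in $N_{P'}$, and those of the second expression lie in $N^P$. Therefore

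$$\text{the second legs of }\delta(x)\text{ lie in }N.\tag{11}$$

Consequently the functionals vanishing on $N$ form a left ideal of $\widehat A$. The quotient is the graded dual of $N$, which is $M(P,P')$ by Proposition 3(2). The action on the quotient is exactly (3).

**Part 2.** We have $\delta_{PP''}(x_1x_2)=\delta_{PP'}(x_1)\,\delta_{P'P''}(x_2)$. Together with (11) and (9), this gives

$$\Lambda_{PP''}(x_1x_2,y_1y_2)=\Lambda_{PP'}(x_1,y_1)\,\Lambda_{P'P''}(x_2,y_2).\tag{12}$$

Now take a convex order and fix $d$. Only finitely many of its rays, say $\rho_1<\dots<\rho_l$, contain an element of $R$ of height at most $d$. Consider the finite chain

$$P\preceq P_{<\rho_1}\preceq P_{\le\rho_1}\preceq P_{<\rho_2}\preceq\dots\preceq P_{\le\rho_l}\preceq P'.$$

By Proposition 3(4), its factors other than the $M_{\rho_k}$ vanish in heights $1,\dots,d$. So do the $M_\rho$ for all remaining rays. Iterating Proposition 3(3) shows that ordered multiplication is bijective in heights at most $d$, for both $M$ and $N$. Iterating (9) and (12) shows, for tensors of height at most $d$, that

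$$\eta\Big(\prod x_\rho,\prod y_\rho\Big)=\prod\eta(x_\rho,y_\rho),\qquad\Lambda\Big(\prod x_\rho,\prod y_\rho\Big)=\prod\Lambda(x_\rho,y_\rho).$$

Since $d$ is arbitrary, multiplication is bijective and carries the action (4) to the action (3).

**Part 3.** Assume $(*)$. We first show that $U^+$ and $U^-$ act faithfully on $\mathcal C$. Their annihilators are graded. Suppose that $x\ne0$ is a homogeneous element of $U^+$ of minimal height which annihilates $\mathcal C$. Then $|x|\neq0$.

The component of $\Delta x$ whose second leg has degree $\alpha_i$ is $x_iK_i\otimes E_i$ for some $x_i\in U^+$. It annihilates every $V\otimes V'$ with $V,V'\in\mathcal C$. Choose $V'$ on which $E_i\ne0$. Then $x_i$ annihilates $\mathcal C$, so $x_i=0$ by minimality. Hence $\eta(x,U^-F_i)=0$ for all $i$, contradicting nondegeneracy. The proof for $U^-$ is the same. It follows that

$$A_{\pm\beta}\to(U^\pm_{\pm\beta})^*\ \text{ is surjective for all }\beta\in Q_+.\tag{13}$$

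Write $M=M(P,P')$ and $M_\beta=M\cap U^-_{-\beta}$. By (3), $A_\nu M_\beta\subset M_{\beta+\nu}$. The counit property and Proposition 3(2) give

$$\Lambda(x,1)=x,\qquad\Lambda(1,y)=y.\tag{14}$$

The first identity and (13) show that $A\cdot1=M$.

Let $0\ne y\in M$, and let $y_\beta$ be a nonzero component of maximal height. By (13), there is $a\in A_{-\beta}$ with $a(y_\beta)=1$. This $a$ kills every other component $y_\gamma$, since $\gamma-\beta\notin Q_+$. By (14), $a\cdot y=1$. Hence $M$ is simple.

The same argument shows that the common kernel of the $A_{-\beta}$, $\beta\in\Omega$, is $\Bbbk1$. An endomorphism therefore preserves this generating line, and is a scalar.

For the converse take $M=U^-$. If $E_i$ annihilates $\mathcal C$, then (14) gives $F_i\notin A\cdot1$. If $F_i$ annihilates $\mathcal C$, then (14) gives $1\notin A\cdot F_i$.

**Part 4.** Let $\mu_1,\mu_2$ be the two multiplication maps. By Part 2, $\mu_2^{-1}\mu_1$ is an intertwiner preserving the vacuum. Its matrix is the transition matrix by definition. It is unique by Part 3. ∎

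**Complement.** The conjecture of [KOY] on Chevalley generators, proved in [Sa, Ta], also extends. Suppose that $v\in V\in\mathcal C$ is homogeneous, is killed by all $F_j$, and has $\Gamma$-character $\lambda$. Suppose also that $E_iv\ne0$. Choose homogeneous $\xi,\xi_i$ with $\xi(v)=1$ and $\xi_i(E_iv)=-1$. Since $\delta_{\emptyset\Omega}(x)=\Delta(x)\Theta$, on $U^-$ we have

$$\eta(x,c_{\zeta,v}\cdot y)=\lambda(K_{|y|})\sum\zeta(x'v)\,\eta(x'',y).$$

Thus $c_{\xi,v}$ acts diagonally and invertibly. By (2), the operator $c_{\xi_i,v}\,c_{\xi,v}^{-1}$ is left multiplication by $F_i$.

## 5. Fock modules and reduced words

For $\beta\in\Omega$, put $z=\chi(\beta,\beta)$ and $(n)_z=1+z+\dots+z^{n-1}$. Let $h(\beta)$ be the least $n\ge1$ with $(n)_z=0$, or $\infty$ if there is none. Factorials and binomial coefficients with subscript $z$ are formed from the numbers $(n)_z$.

**Theorem B.** *Suppose that $M(P,P')$ has Hilbert series $\sum_{0\le n<h(\beta)}t^{n\beta}$. Then the parts of $M_{P'}$ and $N_{P'}$ with $|\cdot|=\beta$ are lines, contained in $M(P,P')$ and $N(P,P')$. Choose generators $F=F_\beta$ and $E=E_\beta$ of these lines with $\eta(E,F)=-1$. Then the $F^n$ with $n<h(\beta)$ form a basis of $M(P,P')$, and*

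$$[E,F]=K_\beta-L_\beta,\qquad J_{PP'}=\sum_{n<h(\beta)}\frac{(-1)^n}{(n)_z!}F^n\otimes E^n,\tag{15}$$

$$a\cdot F^n=\sum_{m<h(\beta)}\ \sum_{j=0}^{\min(m,n)}\frac{(-1)^{m-j}}{(m-j)_z!}\binom nj_z\,a\big(E^{m-j}K_\beta^jF^{n-j}\big)\,F^m .\tag{16}$$

*Proof.* We have $\beta\in P'\setminus P$, so neither $P$ nor $P'^c$ meets $\mathbb Z\beta$. Put $N=N(P,P')$. The first assertion follows from $N_{P'}=N_PN$ and its analogue for $M$.

The same decomposition and (8) show that

$$\Delta E=E\otimes1+K_\beta\otimes E+(\text{terms whose second leg has degree in }P).\tag{17}$$

Put $\Delta_P=\delta_{PP}$. Conjugating (17) by $J_P$ adds only terms whose second leg has degree in $P$ or in $\beta+P$. On the other hand, by (11), the second legs of $\Delta_P(E)=\delta_{PP'}(E)J_{PP'}^{-1}$ lie in $N$. Their degrees therefore lie in $\mathbb Z\beta$. Hence

$$\Delta_P(E)=E\otimes1+K_\beta\otimes E.$$

Similarly, $N^P=N\,N^{P'}$ shows that $\bar\Delta E$ is $E\otimes1+L_\beta\otimes E$ plus terms whose second leg has degree in $P'^c$. We have

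$$\Delta_{P'}(E)=J^{P'}\bar\Delta(E)(J^{P'})^{-1}=J_{PP'}^{-1}\delta_{PP'}(E),$$

so the same argument gives $\Delta_{P'}(E)=E\otimes1+L_\beta\otimes E$.

Now $J_{PP'}=1-F\otimes E+\cdots$. In the identity $\Delta_P(E)J_{PP'}=J_{PP'}\Delta_{P'}(E)$, compare the terms whose second leg has degree $\beta$. This gives $[E,F]=K_\beta-L_\beta$.

By (17), the part of $\Delta(E^n)$ whose second leg has degree $\beta$ is $(n)_zE^{n-1}K_\beta\otimes E$. So (2) gives $\eta(E^n,F^n)=(-1)^n(n)_z!$, which is nonzero for $n<h(\beta)$. The basis assertion and the formula for $J_{PP'}$ follow from Proposition 3(2). Finally, expand

$$\delta_{PP'}(E^m)=(E\otimes1+K_\beta\otimes E)^mJ_{PP'}=\sum_j\binom mj_z\big(E^{m-j}K_\beta^j\otimes E^j\big)J_{PP'}$$

and substitute in (3). This gives (16). ∎

**Reduced words.** Suppose that the Nichols algebra has a finite Weyl groupoid. This includes the finite-dimensional contragredient quantum superalgebras at generic $q$, and the small quantum groups. Take a reduced word $w=s_{i_1}\cdots s_{i_l}$ in the groupoid, with odd reflections allowed. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$. We use the following known facts [HS].

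* The $\beta_k$ are distinct, and $\beta_1,\dots,\beta_k$ are exactly the positive roots that $w_k^{-1}$ makes negative.
* Distinct positive roots are not proportional, and $U^-$ has Hilbert series $\prod_{\beta>0}\sum_{n<h(\beta)}t^{n\beta}$.
* The PBW root vectors $y_1,\dots,y_k$ of the word, which generalize Lusztig's, generate a right coideal subalgebra of $U^-$.

By the first two facts, the cuts

$$P_k=\{\beta\in\Omega:\operatorname{ht}(w_k^{-1}\beta)<0\}\tag{18}$$

define a convex order, and Theorem B applies to each pair $(P_{k-1},P_k)$. By the third, $y_k\in M_{P_k}$, so we may take $F_{\beta_k}=y_k$. The cut $P_l$ depends only on $w$. Theorem A now gives the following.

**Corollary.** *Assume $(*)$. The tensor product of the Fock modules (16) along a reduced word of $w$ is a simple $A(\emptyset,P_l)$-module. Up to isomorphism it is independent of the word. The vacuum-preserving intertwiner between two words is the transition matrix of the two PBW bases $\{y_1^{n_1}\cdots y_l^{n_l}\}$.*

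## 6. The classical theorem is a special case

Let $U=U_q(\mathfrak g)$ over $\mathbb Q(q)$, where $\mathfrak g$ is a symmetrizable Kac–Moody algebra. Use the conventions of [Sa, Ta], with generators $e_i,f_i,k_i$, halves $U_q^\pm$ and antipode $S$. Put

$$F_i=S(e_i),\quad E_i=-(q_i-q_i^{-1})S(f_i),\quad K_i=L_i^{-1}=k_i,\quad\chi(\beta,\gamma)=q^{-(\beta,\gamma)}.$$

Our degree is then minus the usual weight. Also $\eta(Sx,Sy)$ is the Drinfeld pairing of $y\in U_q^+$ with $x\in U_q^-$. Let $\mathcal C$ consist of the tensor products of integrable lowest weight modules, so that $A(\emptyset,\emptyset)=A_q(\mathfrak g)$.

Fix a reduced word and define $P_k$ by (18). Since $R$ is the set of positive roots, Theorem B applies to each step. Write $T_w$ for Lusztig's operator $T''_{w,1}$, and put

$$X_k=T_{w_{k-1}}(F_{i_k}),\qquad Y_k=T_{w_{k-1}}(E_{i_k}).$$

Then $X_k=T_{w_k}(f_{i_k})$, and $Y_k$ is a multiple of $T_{w_k}(e_{i_k})$. By [Ta, Lemma 2.4 and Proposition 2.5], we have $X_k\in U^-$, $Y_k\in U^+$ and $\eta(Y_k,X_k)=-1$. Moreover, [Ta, Lemma 2.8] states that

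$$\Delta(T_wU_q^+)\subset U\otimes(T_wU_q^+)U^0,\qquad\Delta(T_wU_q^-)\subset(T_wU_q^-)U^0\otimes U.$$

Hence $X_k\in M_{P_k}$ and $Y_k\in N_{P_k}$. So we may take $F_{\beta_k}=X_k$ and $E_{\beta_k}=Y_k$.

By (15), $J_{P_k}$ is now the product of $q$-exponentials in the coproduct formula for $T_{w_k}$ [Ta, Corollary 2.7]. That formula becomes

$$\Delta(T_{w_k})=J_{P_k}(T_{w_k}\otimes T_{w_k}).$$

By (10), the maps $\varphi\mapsto\varphi(T_{w_j}^{-1}\,\cdot\,T_{w_k})$ are therefore algebra isomorphisms $A_q(\mathfrak g)\to A(P_j,P_k)$. They are compatible with the matrix coproducts.

Under these isomorphisms, (16) shows that the $k$-th factor is pulled back from the $\mathfrak{sl}_2$ of index $i_k$. In rank one, let $u_0$ and $u_1=fu_0$ be the basis of the two-dimensional module, so that $Tu_1=u_0$ and $Tu_0=-qu_1$. For the standard generators of $A_q(\mathfrak{sl}_2)$, (16) gives

$$t_{11}F^n=[n]F^{n-1},\quad t_{12}F^n=q^nF^n,\quad t_{21}F^n=-q^{n+1}F^n,\quad t_{22}F^n=(1-q^2)q^nF^{n+1}.$$

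This is the Fock module in Saito's normalized basis $|n\rangle\rangle=F^n$. Finally, in his notation,

$$X_1^{n_1}\cdots X_l^{n_l}=S\big(\mathbf e'_{\mathbf i,1}(\mathbf n)^*\big),$$

and the linear map $S\circ *$ does not depend on the word. So Theorem A contains the intertwiner theorems of [KOY, Sa, Ta].

In infinite type, Theorem A also applies to $(\emptyset,\Omega)$, which comes from no Weyl group element. The module is then all of $S(U_q^+)$, and each imaginary ray contributes a tensor factor.

## 7. Quantum supergroups

Suppose that $\chi$ extends to a bicharacter of a lattice containing $Q$. Let $V$ be a finite-dimensional module graded by a coset of $Q$ in this lattice. Assume that $K_i$ and $L_i$ act on $V_\mu$ by $\chi(\alpha_i,\mu)$ and $\chi(\mu,\alpha_i)^{-1}$, and that all $E_i,F_i$ act nontrivially. Let $\mathcal C$ consist of the tensor powers of $V$, with the grading shifted into $Q$.

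For quantum superalgebras we take $\Bbbk=\mathbb Q(q)$ and $\chi(\mu,\nu)=(-1)^{p(\mu)p(\nu)}q^{(\mu,\nu)}$, where $p$ is the parity. Then $U^\pm$ are the halves of Yamane's quantum superalgebra [Ya]. The super signs are carried by $K_i$ and $L_i$, so all tensor products are ordinary ones.

For $v\in V_\mu$ and $v'\in V_\nu$, put $\sigma(v\otimes v')=\chi(\nu,\mu)^{-1}v'\otimes v$. On generators one checks that $\sigma\Delta(u)=\bar\Delta(u)\sigma$. By (5), the braiding $\check R=\Theta\sigma$ commutes with $U$ on $V\otimes V$. Put

$$\check R_P=J_P^{-1}\check RJ_P=J^P\sigma J_P.$$

For operators $B,B'$ on $V\otimes V$, let $\mathcal A(B,B')$ be the algebra generated by the entries of a matrix $t$, with relations $B\,t_1t_2=t_1t_2\,B'$. The ordinary FRT algebra is $\mathcal A(\check R,\check R)$.

**Theorem C.**

1. *The algebra $\mathcal A(\check R_P,\check R_{P'})$ surjects onto $A(P,P')$. Hence Theorem A holds for it.*
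2. *Suppose that $V$ has no proper nonzero graded subspace stable under all $E_i,F_i$, and that its highest and lowest weights are $\lambda$ and $-\lambda$. Then $\mathcal A(\check R,\check R_\Omega)\cong\mathcal A(\check R,\check R)$.*

*In particular, for the vector representation of $\mathfrak{osp}(m|2n)$, $n\geq1$, and any Borel subalgebra, $U^-$ is a simple module over the ordinary FRT algebra. The PBW transition matrices are the normalized intertwiners between its realizations on tensor products of bosonic and fermionic Fock spaces.*

*Proof.* (1) Send $t$ to the matrix of coefficients of $V$. Then $(t_1t_2)(u)$ is the operator $\delta_{PP'}(u)$ on $V\otimes V$, which gives the relations. The operators $J_P,J_{P'}$ are invertible. So by (10) and induction on $k$, the products of $k$ entries of $t$ span all coefficients of $V^{\otimes k}$.

(2) Let $v_+$ and $v_-$ be highest and lowest weight vectors. The substitution

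$$\omega:\ E_i\mapsto F_iK_i^{-1},\quad F_i\mapsto L_i^{-1}E_i,\quad K_i\mapsto K_i^{-1},\quad L_i\mapsto L_i^{-1}$$

preserves the relations (1) among these elements. Twist $V$ by $\omega$ and negate its grading. The result is a simple graded module of highest weight $\lambda$ over the algebra defined by those relations. Such a module is unique up to isomorphism. So there is $s\in GL(V)$ with $sus^{-1}=\omega(u)$ for these generators, and $s$ exchanges the lines $\Bbbk v_+$ and $\Bbbk v_-$.

On these generators, $(\omega\otimes\omega)\Delta=\bar\Delta\omega$. Thus both $(s\otimes s)\check R(s\otimes s)^{-1}$ and $\check R_\Omega=\sigma\Theta$ commute with all $\bar\Delta E_i$ and $\bar\Delta F_i$. Since $\Theta$ fixes $v_-\otimes v_+$, both operators send this vector to $\chi(\lambda,\lambda)\,v_+\otimes v_-$.

This vector generates $V\otimes V$: the $\bar\Delta E_i$ produce $V\otimes v_+$, and the $\bar\Delta F_i$ then produce everything. So the two operators are equal. Hence $t$ satisfies the relations of $\mathcal A(\check R,\check R_\Omega)$ exactly when $ts$ satisfies the ordinary FRT relations. ∎

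### Explicit form for $\mathfrak{gl}(m|n)$

Fix any sequence of parities $p_1,\dots,p_{m+n}$. Put $s_{ab}=(-1)^{p_ap_b}$. Put $\theta_a=q$ if $p_a=0$, and $\theta_a=-q^{-1}$ if $p_a=1$. Then $\chi(\epsilon_a,\epsilon_a)=\theta_a$, and $\chi(\epsilon_a,\epsilon_b)=s_{ab}$ for $a\ne b$. The vector representation has a basis $v_a$ of weights $\epsilon_a$.

Let $\beta=\epsilon_a-\epsilon_b$ with $a<b$, so that $z=\theta_a\theta_b$. The Fock space of $\beta$ is infinite-dimensional if $p_a=p_b$, and two-dimensional otherwise. By (15), $E_\beta F_\beta v_a=s_{ab}(q-q^{-1})v_a$. So in every convex order we can normalize the root vectors by

$$F_\beta v_a=v_b,\qquad E_\beta v_b=s_{ab}(q-q^{-1})v_a .$$

Let $P$ be a cut of the form (18). Let $\prec$ be the total order on the indices in which $a<b$ are reversed exactly when $\epsilon_a-\epsilon_b\in P$. On the span of $v_a\otimes v_b$ and $v_b\otimes v_a$, only the factor of $\Theta$ belonging to $\beta$ acts nontrivially, and it acts as $1-F_\beta\otimes E_\beta$. Therefore

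$$\check R_P(v_a\otimes v_b)=\begin{cases}\theta_a^{-1}\,v_a\otimes v_a,&a=b,\\ s_{ab}\,v_b\otimes v_a,&a\prec b,\\ s_{ab}\,v_b\otimes v_a-(q-q^{-1})\,v_a\otimes v_b,&b\prec a.\end{cases}$$

So $\mathcal A(\check R_P,\check R_{P'})$ is the algebra of quantum supermatrices whose rows and columns are ordered independently. If the two orders give the same parity sequence, relabelling the columns identifies it with an ordinary FRT algebra.

Write $|k\rangle=F_\beta^k$. By (16), $t$ acts on the Fock space of $\beta$ by a matrix $X^{(ab)}$ whose nonzero entries are

$$X_{aa}|k\rangle=(s_{ab}\theta_a^{-1})^k|k\rangle,\qquad X_{bb}|k\rangle=(s_{ab}\theta_b^{-1})^k|k\rangle,\qquad X_{cc}|k\rangle=(s_{ac}s_{bc})^k|k\rangle\quad(c\ne a,b),$$

$$X_{ab}|k\rangle=-s_{ab}(q-q^{-1})(s_{ab}\theta_b^{-1})^k|k+1\rangle,\qquad X_{ba}|k\rangle=(k)_z(s_{ab}\theta_b^{-1})^{k-1}|k-1\rangle .$$

Here $|2\rangle=0$ in the fermionic case. On a tensor product, $t$ acts by the product of these matrices.

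For example, take three indices with arbitrary parities. Theorem A says that the equation

$$\Psi\,X^{(12)}X^{(13)}X^{(23)}=X^{(23)}X^{(13)}X^{(12)}\,\Psi$$

has exactly one vacuum-preserving solution. That solution is the transition matrix between the bases

$$F_1^a\big(F_2F_1-\chi(\alpha_1,\alpha_2)F_1F_2\big)^bF_2^c\qquad\text{and}\qquad F_2^c\big(F_2F_1-\chi(\alpha_2,\alpha_1)^{-1}F_1F_2\big)^bF_1^a .$$

The equation is of the kind solved in [Se], and the transition matrices are of the kind computed in [Yo]. Theorem A identifies the two constructions in every rank.

**Why two chambers are needed.** In the ordinary FRT algebra of $\mathfrak{gl}(1|1)$, the relations give $t_{12}^2=t_{21}^2=0$. They also show that each of these two elements commutes with every generator up to a nonzero scalar. So $t_{12}$ and $t_{21}$ generate a nilpotent ideal, and the quotient by it is commutative. That algebra therefore has no absolutely simple two-dimensional module. The fermionic Fock module appears once rows and columns are allowed different Borel subalgebras.
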